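\documentclass[a4paper, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\alph*)}}
\title{Connectedness of Hilbert superschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathscr{A}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\W}{\mathscr{W}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{C}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

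\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\begin{abstract}
We determine the projective superspaces for which Hartshorne's connectedness theorem holds. The Hilbert superscheme of $\PP^{n|m}$ is connected for every super Hilbert polynomial if and only if $m\leq 2$, or $n=0$, or $(n,m)=(1,3)$. For each $n\geq 1$ and $m\geq 4$, the number of connected components is unbounded. We also prove that Hilbert superschemes of points on a smooth connected projective supervariety are connected, in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert schemes of projective space can be reducible and very singular, and few statements hold for all of them. The best known is Hartshorne's theorem \cite{Hartshorne} that they are connected, so that the Hilbert polynomial is the only deformation invariant of a subscheme of $\PP^n$. Reeves \cite{Reeves} made this result quantitative, Pardue \cite{Pardue} extended it to graded modules, and Peeva and Stillman \cite{PS} proved it for graded ideals of an exterior algebra. For finite subschemes, Fogarty \cite{Fogarty} showed that $\PP^n$ may be replaced by any connected projective scheme. On the other hand, connectedness fails for some toric Hilbert schemes by work of Santos \cite{Santos}, and for some Hilbert schemes of $\PP^2\times\PP^1$ by recent work of Cid-Ruiz \cite{CidRuiz}.

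In supergeometry the place of $\PP^n$ is taken by the projective superspace $\PP^{n|m}$. A closed subsuperscheme has two Hilbert polynomials, one for each parity. The corresponding \textbf{Hilbert superschemes} were constructed by Jang \cite{Jang} for points on supercurves of dimension $1|1$, and in general by Moosavian and Zhou \cite{MZ} and by Bruzzo, Hern\'andez Ruip\'erez and Polishchuk \cite{BHP}. To our knowledge, it has remained open whether they satisfy the theorems of Hartshorne and Fogarty. The classical results do not decide this. Deformations of modules ignore multiplication by the odd coordinates, and the theorem for exterior algebras fixes a whole Hilbert function, whereas here only its even and odd sums are fixed.

We answer both questions over $\kk$. Hartshorne's theorem holds for $\PP^{n|m}$ exactly when $m\leq2$, or $n=0$, or $(n,m)=(1,3)$ (Theorem \ref{MainThm}). For every $n\geq1$ and $m\geq4$, there are Hilbert superschemes of $\PP^{n|m}$ with arbitrarily many connected components (Theorem \ref{ManyThm}). In contrast, Fogarty's theorem holds for all smooth connected projective supervarieties (Theorem \ref{PointsThm}). The main tool for $m\leq 2$ is an exchange property of ordinary lexicographic ideals: any transfer of Hilbert polynomial from one such ideal to another can be carried out monotonically, by a sequence of isomorphisms between subquotients.

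\subsection{Structure of paper}
Section \ref{LexSection} concerns ordinary projective space and contains the exchange property. In Section \ref{HilbSection}, we recall Hilbert superschemes and show that each connected component contains a point described by combinatorial data.

The positive results are proved in Section \ref{ConnectedSection}. In Section \ref{DisconnectedSection}, we construct the disconnected examples and complete the classification.

\section{Lexicographic ideals}\label{LexSection}

All schemes are over $\kk$, and $\NN=\{0,1,2,\dots\}$. In this section $n\geq1$, $S=\kk[x_1,\dots,x_{n+1}]$, and $\O$ is the structure sheaf of $\PP^n=\Proj S$. Monomials and integer sequences are compared lexicographically, with $x_1>\dots>x_{n+1}$.

\subsection{Basic properties}

Let $\Omega=\NN^n\cup\{\infty\}$, with $\infty$ as its largest element. This set is well-ordered. We write $e_1=(1,0,\dots,0)$ and $|a|=a_1+\dots+a_n$, and we agree that $\infty+ke_1=\infty$.

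\begin{definition}
For $a\in\NN^n$, the \textbf{lexicographic ideal} $L(a)\subseteq S$ is the span of the monomials $x^\alpha$ with $(\alpha_1,\dots,\alpha_n)\geq a$. We put $L(\infty)=0$. Denote by $\LL(a)$ the associated ideal sheaf and by $Q_a$ the Hilbert polynomial of $\O/\LL(a)$.
\end{definition}

A \textbf{lexicographic segment} in $S_d$ is the span of the $k$ largest monomials of degree $d$, for some $k\geq0$.

\begin{lemma}\label{BasicLem}
\begin{enumerate}
\item If $a<b$, then $\LL(b)\subsetneq\LL(a)$, and $Q_a(t)<Q_b(t)$ for $t\gg0$.
\item Every lexicographic segment in $S_d$ generates one of the sheaves $\LL(a)$.
\item Multiplication by $x_1^k$ identifies $\LL(a)(-k)$ with $\LL(a+ke_1)$.
\item If $a\in\NN^n$, then $\LL(a)$ agrees with $(x_1^{a_1})$ outside the locus $x_1=x_2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), all the monomials $x^ax_{n+1}^k$ lie in $L(a)$ but not in $L(b)$. For (b), a nonzero segment is $L(a)_d$ for some $a$ with $|a|\leq d$. The ideal $L(a)$ is generated by $x^a$ and the monomials $x_1^{a_1}\cdots x_{k-1}^{a_{k-1}}x_k^{a_k+1}$, where $k$ precedes the position of the last nonzero entry of $a$. These have degree at most $|a|$. Part (c) is immediate. Part (d) is clear for $n=1$, and for $n\geq2$ it follows from $x_1^{a_1}(x_1,x_2^{a_2+1})\subseteq L(a)\subseteq(x_1^{a_1})$.
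\end{proof}

\subsection{Distractions}

The method of this subsection is that of Hartshorne \cite{Hartshorne} and Pardue \cite{Pardue}, in the formalism of \cite{BCR}. We give a proof because we will need to treat several nested ideals simultaneously.

Fix $d\geq1$. Let $\ell=(\ell_{ij})$ be an array of linear forms, with $1\leq i\leq n+1$ and $1\leq j\leq d$, and put $\ell_{ij}=\ell_{id}$ for $j>d$. The \textbf{distraction} $D_\ell:S\to S$ is the linear map
$$D_\ell(x^\alpha)=\prod_{i=1}^{n+1}\prod_{j=1}^{\alpha_i}\ell_{ij}.$$
Call $\ell$ \textbf{nondegenerate} if $\ell_{1,j_1},\dots,\ell_{n+1,j_{n+1}}$ is a basis of $S_1$ for every choice of the $j_i$. Such arrays form an open subset of an affine space, and they include the array $\ell_{ij}=x_i$, for which $D_\ell$ is the identity. If $\ell$ is nondegenerate, then $S_1D_\ell(x^\alpha)=D_\ell(S_1x^\alpha)$. Hence $D_\ell$ is bijective in each degree and takes monomial ideals to ideals.

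For a subspace $W\subseteq S_d$ and a monomial $u\in S_d$, let $r_u(W)$ be the number of monomials $\geq u$ in the initial subspace $\init W$.

\begin{lemma}\label{DistractionLem}
Let $W\subseteq S_d$ be spanned by monomials, and let $\ell$ be general. Then $r_u(D_\ell W)\geq r_u(W)$ for all $u$. If $W$ is not a lexicographic segment, one of these inequalities is strict.
\end{lemma}

\begin{proof}
Let $\pi_u$ be the projection onto the span of the monomials $\geq u$. Then $r_u(D_\ell W)$ is the rank of $\pi_uD_\ell|_W$, which is maximal for general $\ell$. Comparison with the identity gives the first claim.

If $W$ is not a segment, there are consecutive monomials $v>u$ with $v\notin W$ and $u\in W$. They have the form
$$v=wx_ix_{n+1}^{c-1},\qquad u=wx_{i+1}^c,$$
where $i\leq n$, $c\geq1$, and $w$ is a monomial in $x_1,\dots,x_i$. It suffices to find one array that increases $r_v$. Take
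$$\ell_{i+1,1}=x_{i+1}+x_i,\qquad \ell_{i+1,j}=x_{i+1}+x_{n+1}\ \ (j\geq2),\qquad \ell_{kj}=x_k\ \ (k\neq i+1).$$
A monomial $g$ occurs in $D_\ell g$. Every other monomial of $D_\ell g$ either has a larger exponent vector in $x_1,\dots,x_i$, or (if $i<n$) arises from $g$ by replacing some, but not all, of its factors $x_{i+1}$ by $x_{n+1}$. In particular, $v$ does not occur in $D_\ell g$ when $g>v$.

Let $E$ be the span of the monomials $>v$. We have shown that $\pi_vD_\ell$ maps $E$ to itself. This map is invertible, since it is triangular when monomials are sorted first by their exponents in $x_1,\dots,x_i$ and then by their exponent in $x_{n+1}$. Finally, $v$ does occur in $D_\ell u=w(x_{i+1}+x_i)(x_{i+1}+x_{n+1})^{c-1}$. Thus $\pi_vD_\ell|_W$ has rank at least $\dim(W\cap E)+1=r_v(W)+1$.
\end{proof}

\subsection{The exchange map}

For $a\in\NN^n$, let $\sigma(a)=(a_1,a_1+a_2,\dots,|a|)$ be its sequence of partial sums. For $b\in\NN^n$ with last nonzero entry $b_k$, let
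$$\tau(b)=(\sigma_1(b),\dots,\sigma_{k-1}(b),\sigma_k(b)-1),$$
and let $\tau(\infty)$ be the empty sequence, with $k=0$. Then $\sigma$ is a bijection from $\NN^n$ to the weakly increasing sequences in $\NN$ of length $n$, and $\tau$ is a bijection from $\Omega\setminus\{0\}$ to those of length at most $n$. Writing $\sigma(\alpha)=\sigma(\alpha_1,\dots,\alpha_n)$ for a monomial $x^\alpha\in S$, we have
\begin{equation}\label{MembershipEq}
\begin{aligned}
x^\alpha\in L(a)&\iff\sigma(\alpha)\geq\sigma(a),\\
x^\alpha\notin L(b)&\iff(\sigma_1(\alpha),\dots,\sigma_k(\alpha))\leq\tau(b).
\end{aligned}
\end{equation}
We view $\sigma(a)$ and $\tau(b)$ as lattice paths and swap their tails at the last common point, as in the Lindstr\"om--Gessel--Viennot involution.

\begin{definition}
Let $a\in\NN^n$ and $b\in\Omega\setminus\{0\}$. Write $\sigma(a)=(\lambda_1,\dots,\lambda_n)$ and $\tau(b)=(\mu_1,\dots,\mu_k)$, and set $\lambda_0=\mu_0=0$ and $\lambda_{n+1}=\infty$. Let $j\in\{0,\dots,k\}$ be maximal with $\mu_j\leq\lambda_{j+1}$. The \textbf{exchange} $\Phi(a,b)=(a^*,b^*)$ is defined by
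$$\tau(a^*)=(\lambda_1,\dots,\lambda_j,\mu_{j+1},\dots,\mu_k),\qquad\sigma(b^*)=(\mu_1,\dots,\mu_j,\lambda_{j+1},\dots,\lambda_n).$$
\end{definition}

If $j<k$, then $\mu_{j+1}>\lambda_{j+2}\geq\lambda_{j+1}$ by maximality. So both sequences are weakly increasing, and $\Phi$ is well-defined. Note that $a^*$ is finite if $b$ is finite, and that $\Phi(a,\infty)=(\infty,a)$.

\begin{lemma}\label{ExchangeLem}
\begin{enumerate}
\item The map $\Phi$ is injective.
\item We have $a<a^*$ and $b^*<b$, and $\LL(a)/\LL(a^*)\cong\LL(b^*)/\LL(b)$. In particular, $Q_a+Q_b=Q_{a^*}+Q_{b^*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply the definition to the pair $(b^*,a^*)$. At the index $j$, the inequality to be tested reads $\lambda_j\leq\lambda_{j+1}$, which is true. At an index $i$ with $j<i\leq k$, it reads $\mu_i\leq\lambda_{i+1}$, which is false. The same $j$ is therefore selected, and $\Phi(b^*,a^*)=(b,a)$.

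(b) Consider the following conditions on a monomial, where $\sigma_i=\sigma_i(\alpha)$:
\begin{equation}\label{TailEq}
(\sigma_{j+1},\dots,\sigma_n)\geq(\lambda_{j+1},\dots,\lambda_n),\qquad(\sigma_{j+1},\dots,\sigma_k)\leq(\mu_{j+1},\dots,\mu_k).
\end{equation}
Let $M$ be the set of monomials in $L(a)$ but not in $L(a^*)$. By \eqref{MembershipEq}, it is defined by \eqref{TailEq} together with $\sigma_i=\lambda_i$ for $i\leq j$. Likewise, the set $M'$ of monomials in $L(b^*)$ but not in $L(b)$ is defined by \eqref{TailEq} together with $\sigma_i=\mu_i$ for $i\leq j$. Since $\lambda_{j+1}<\mu_{j+1}$ when $j<k$, we have $x^a\in M$ and $x^{b^*}\in M'$. This proves the two inequalities.

If $j=n$, then $M=\{x^ax_{n+1}^c\}_{c\geq0}$ and $M'=\{x^{b^*}x_{n+1}^c\}_{c\geq0}$. Both quotient sheaves are then the structure sheaf of the point $(0:\dots:0:1)$.

If $j<n$, then \eqref{TailEq} forces $\sigma_{j+1}\geq\lambda_{j+1}\geq\max(\lambda_j,\mu_j)$. We therefore get a bijection $M\to M'$ by replacing the first $j$ partial sums with $\mu_1,\dots,\mu_j$, while keeping the remaining partial sums and the degree. This bijection is multiplication by a fixed Laurent monomial $\gamma$ of degree $0$. For $g\in M$, we have $x_ig\in M$ if and only if $x_i\gamma g\in M'$. Hence $\gamma$ induces an isomorphism of graded $S$-modules $L(a)/L(a^*)\cong L(b^*)/L(b)$.
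\end{proof}

\begin{example}
For $n=2$ we have $\Phi((2,0),(1,0))=((3,0),(0,2))$. A double line and a line are exchanged for a triple line and a double point. Both subquotients are the line bundle of degree $-2$ on the line $x_1=0$.
\end{example}

\begin{proposition}\label{ChainProp}
\begin{enumerate}
\item For $a,b\in\NN^n$, there is $c\in\NN^n$ with $Q_c=Q_a+Q_b$. It satisfies $c_1=a_1+b_1$.
\item Suppose that $a,b,a',b'\in\Omega$ satisfy $Q_a+Q_b=Q_{a'}+Q_{b'}$ and $a<a'$. Then $(a',b')=\Phi^r(a,b)$ for some $r\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The map $\Phi$ decreases the second entry of a pair, and $\Omega$ is well-ordered. So the iterates of $(a,b)$ end at a pair $(c,0)$, where $Q_c=Q_a+Q_b$. By Lemma \ref{BasicLem}(d), comparing coefficients of $t^{n-1}$ gives $c_1=a_1+b_1$.

(b) We have $b'<b$, so $a$ and $b'$ are finite. Comparing coefficients of $t^n$ shows that $b=\infty$ if and only if $a'=\infty$. In that case $b'=a$, and we take $r=1$.

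Otherwise all four elements are finite. By (a) and Lemma \ref{BasicLem}(a), the iterates of the two pairs end at the same pair $(c,0)$. As $\Phi$ is injective, one of the pairs is an iterate of the other. Since $\Phi$ increases the first entry, $(a',b')$ is the later one.
\end{proof}

\section{Hilbert superschemes}\label{HilbSection}

\subsection{Definitions}

Let $V$ be a vector space with basis $\theta_1,\dots,\theta_m$, and let $\Lambda=\bigoplus_k\Lambda^kV$. For $A\subseteq[m]=\{1,\dots,m\}$, write $\theta_A$ for the corresponding exterior monomial.

\begin{definition}
The \textbf{projective superspace} $\PP^{n|m}$ is the space $\PP^n$ with the sheaf of superalgebras
$$\A=\bigoplus_k\Lambda^kV\otimes\O(-k)=\A_0\oplus\A_1,$$
where the parity is that of $k$. By an \textbf{ideal} we mean a coherent $\ZZ/2\ZZ$-graded ideal sheaf $\I=\I_0\oplus\I_1$ of $\A$. Its \textbf{super Hilbert polynomial} is the pair $P=(P_0\mid P_1)$ with $P_i(t)=\chi((\A_i/\I_i)(t))$.
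\end{definition}

Flat families of closed subsuperschemes of $\PP^{n|m}$ with super Hilbert polynomial $P$ are represented by a \textbf{Hilbert superscheme} (\cite{BHP}, Theorem 4.3). Its bosonic reduction $H^P_{n|m}$ has the same topological space, and represents families over ordinary schemes. Thus $H^P_{n|m}$ is the closed subscheme of $\Quot^{P_0}(\A_0)\times\Quot^{P_1}(\A_1)$ where $\I_0\oplus\I_1$ is stable under the $\theta_i$. In particular, it is projective.

We write $\I\sim\I'$ when two ideals lie in the same connected component of some $H^P_{n|m}$. The empty scheme is counted as connected. The rational curves below are analogous to the binomial deformations of \cite{PS}.

\begin{lemma}\label{PencilLem}
Let $\I$ and $\I'$ be ideals, and let $\K=\I\cap\I'$. If $\I/\K\cong\I'/\K$ as $\ZZ/2\ZZ$-graded $\A$-modules, then $\I\sim\I'$.
\end{lemma}

\begin{proof}
Put $\F=\I/\K$, so that $(\I+\I')/\K\cong\F\otimes\kk^2$. For each line $l\subset\kk^2$, the preimage of $\F\otimes l$ is an ideal. These ideals form a family over $\PP^1$ with constant super Hilbert polynomial, and the family contains $\I$ and $\I'$.
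\end{proof}

\subsection{Decorations}

Suppose that $n\geq1$. We describe a torus-invariant ideal by attaching an ordinary monomial ideal to each $\theta_A$. For one odd variable, data of this kind describe toric supervarieties in \cite{Jankowski}.

\begin{definition}
A \textbf{decoration} is a family $\mathbf a=(a_A)_{A\subseteq[m]}$ of elements of $\Omega$ such that $a_A\geq a_B$ whenever $A\subseteq B$. Its ideal is
$$\I(\mathbf a)=\bigoplus_A\LL(a_A)(-|A|)\,\theta_A.$$
\end{definition}

The super Hilbert polynomial of $\I(\mathbf a)$ is given by
\begin{equation}\label{PolyEq}
P_i(t)=\sum_{|A|\equiv i\bmod 2}Q_{a_A}(t-|A|).
\end{equation}

\begin{proposition}\label{DecorationProp}
For every ideal $\I$, there is a decoration $\mathbf a$ with $\I\sim\I(\mathbf a)$.
\end{proposition}

\begin{proof}
The torus that scales the $x_i$ and $\theta_j$ has a fixed point in the closure of the orbit of $\I$. We may therefore assume that $\I$ is associated to $\bigoplus_AI_A\theta_A$, where the $I_A\subseteq S$ are saturated monomial ideals and $I_A\subseteq I_B$ for $A\subseteq B$. Choose $d\geq1$ such that every ideal sheaf on $\PP^n$ with the same Hilbert polynomial as one of the $I_A$ is $d$-regular (\cite{Mumford}, Lecture 14).

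Take one general array $\ell$, and replace every $I_A$ by the saturation of $\init(D_\ell I_A)$. This does not change the connected component. Indeed, we first move through the nondegenerate arrays, and then take the limit under a single one-parameter subgroup that realizes all the initial ideals. Both families preserve the inclusions and the individual Hilbert polynomials.

By $d$-regularity, the degree $d$ part of the new ideal has the same dimension as $(I_A)_d$, so it equals $\init(D_\ell(I_A)_d)$. By Lemma \ref{DistractionLem}, the bounded integer $\sum_{A,u}r_u((I_A)_d)$ increases unless all the $(I_A)_d$ are lexicographic segments. After finitely many steps they are all segments. Each generates the corresponding sheaf, again by $d$-regularity, and the result follows from Lemma \ref{BasicLem}(a) and (b).
\end{proof}

\begin{proposition}\label{TransferProp}
Let $\mathbf a$ and $\mathbf a'$ be decorations with the same super Hilbert polynomial. Suppose that they agree except at two subsets $A\neq B$ with $|A|\equiv|B|\bmod2$. Then $\I(\mathbf a)\sim\I(\mathbf a')$.
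\end{proposition}

\begin{proof}
We may assume that $a_A<a'_A$. By Lemma \ref{BasicLem}(c), Proposition \ref{ChainProp}(b) applies to the pairs
$$(a_A+|A|e_1,\ a_B+|B|e_1)\qquad\text{and}\qquad(a'_A+|A|e_1,\ a'_B+|B|e_1).$$
The entries of the intermediate pairs are at least $|A|e_1$ and $|B|e_1$, respectively, so we can subtract these shifts again. By Lemma \ref{ExchangeLem}(b), we obtain chains
$$a_A=a_A^0<\dots<a_A^r=a'_A,\qquad a_B=a_B^0>\dots>a_B^r=a'_B$$
and isomorphisms
\begin{equation}\label{StepEq}
\big(\LL(a_A^i)/\LL(a_A^{i+1})\big)(-|A|)\cong\big(\LL(a_B^{i+1})/\LL(a_B^i)\big)(-|B|).
\end{equation}
Let $\mathbf a^i$ take the values $a_A^i$ and $a_B^i$ at $A$ and $B$, and agree with $\mathbf a$ elsewhere. To see that $\mathbf a^i$ is a decoration, it suffices to consider inclusions of subsets whose sizes differ by one. Such an inclusion involves at most one of $A$ and $B$. The required inequality holds for $\mathbf a$ and $\mathbf a'$, and hence for all values in between.

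The two sides of \eqref{StepEq} are the quotients of $\I(\mathbf a^i)$ and $\I(\mathbf a^{i+1})$ by their intersection. They have the same parity, and every $\theta_j$ acts on them by zero. Lemma \ref{PencilLem} gives $\I(\mathbf a^i)\sim\I(\mathbf a^{i+1})$.
\end{proof}

\section{Connected Hilbert superschemes}\label{ConnectedSection}

\subsection{At most two odd dimensions}

\begin{theorem}\label{TwoThm}
If $n\geq1$ and $m\leq2$, then $H^P_{n|m}$ is connected for every $P$.
\end{theorem}

\begin{proof}
By Proposition \ref{DecorationProp}, it suffices to join the ideals of two decorations $\mathbf a$ and $\mathbf a'$ with polynomial $P$. If $m\leq1$, then $\mathbf a=\mathbf a'$ by \eqref{PolyEq} and Lemma \ref{BasicLem}(a).

Let $m=2$, and assume that $a_\varnothing\leq a'_\varnothing$. Since the even polynomials agree, we have $a_{\{1,2\}}\geq a'_{\{1,2\}}$. Hence
$$\mathbf b=(a'_\varnothing,\ a_{\{1\}},\ a_{\{2\}},\ a'_{\{1,2\}})$$
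is a decoration with polynomial $P$. It differs from $\mathbf a$ only at the two even subsets, and from $\mathbf a'$ only at the two odd subsets. Proposition \ref{TransferProp} yields $\I(\mathbf a)\sim\I(\mathbf b)\sim\I(\mathbf a')$.
\end{proof}

\subsection{Hilbert superschemes of points}

Now let $n,m\geq0$ be arbitrary. Put $R=\kk[y_1,\dots,y_n]\otimes\Lambda$, and write $R^k$ for its part of degree $k$ in the odd variables. In this subsection, ``degree'' refers to this grading.

The \textbf{punctual Hilbert scheme} of length $p|q$ parametrizes the $\ZZ/2\ZZ$-graded ideals $I\subseteq R$ such that $R/I$ has dimension $p|q$ and is supported at the origin. These ideals contain the $(p+q)$-th power of the maximal ideal, so they form a closed subset of a product of two Grassmannians.

\begin{lemma}\label{LowerLem}
Let $I$ be a nonzero proper monomial ideal of finite colength. Let $s$ be the least degree occurring in $I$, and let $h$ be the greatest degree occurring in $R/I$. If $h\geq s+2$, then the connected component of $I$ in the punctual Hilbert scheme contains a monomial ideal $I'$ with
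$$\sum_kk\dim(R/I')^k<\sum_kk\dim(R/I)^k.$$
\end{lemma}

\begin{proof}
Let $\delta\geq2$ be the even number among $h-s-1$ and $h-s$. Consider operators $u\partial$, where $u$ is a monomial and $\partial$ is a product of partial derivatives in the even and odd variables. There is such an operator of degree at least $\delta$ that does not preserve $I$. Indeed, we can let $\partial$ take a monomial of $I^s$ to a nonzero constant, and let $u\notin I$ have degree $h$.

Among these operators, choose one for which $\partial$ has minimal order. After deleting odd factors from $u$, it still does not preserve $I$, so we may assume that its degree is exactly $\delta$. Its commutator with any variable is a scalar multiple of an operator of the same kind, with smaller order and degree at least $\delta$. These commutators preserve $I$ by minimality. Thus $u\partial$ induces a nonzero even $R$-linear map
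$$\varphi:I\to R/I$$
of degree $\delta$. Its kernel $K$ and its image are spanned by monomials.

Since $s+2+\delta>h$, the ideal $K$ contains $I^k$ for all $k\geq s+2$. Moreover, $\im\varphi$ lies in degrees at least $s+2$. It follows that $K$ and the monomials outside $I$ that represent a basis of $\im\varphi$ together span an ideal $I'$. It satisfies
$$I\cap I'=K,\qquad I'/K\cong\im\varphi\cong I/K.$$
The construction of Lemma \ref{PencilLem} joins $I$ to $I'$ through ideals containing $K$, which are all supported at the origin. The weighted sum decreases by $\delta\dim\im\varphi$.
\end{proof}

We use two classical results. First, the fixed locus of a connected unipotent group acting on a connected projective variety is connected (\cite{Fogarty}; see also \cite{Jelisiejew}, Proposition 4.38). Second, the graded ideals of $\Lambda$ with a given Hilbert function form a connected scheme \cite{PS}.

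\begin{proposition}\label{PunctualProp}
Every punctual Hilbert scheme is connected.
\end{proposition}

\begin{proof}
The zero ideal and the unit ideal are determined by their colengths, so we exclude them. Each connected component contains a torus-fixed point. By Lemma \ref{LowerLem}, it then contains a monomial ideal $I$ with $h\leq s+1$. It remains to connect these ideals.

Suppose that $n=0$. Then $(R/I)^k=\Lambda^kV$ for $k<s$, and $(R/I)^k=0$ for $k>s+1$. In each parity, the degrees are therefore filled from the bottom, with at most one filled partially. So $p|q$ determines the Hilbert function, and \cite{PS} applies.

Suppose that $n\geq1$. Then $s=0$, so $I$ contains $R^k$ for all $k\geq2$. Put $C=\kk[y]/(y)^{p+q}$. The points of the punctual Hilbert scheme with this property are the pairs of $C$-submodules $I_0\subseteq C$ and $I_1\subseteq C\otimes V$, of codimensions $p$ and $q$, such that $I_0\otimes V\subseteq I_1$. The pairs of vector subspaces satisfying the same conditions form a Grassmann bundle over a Grassmannian. The pairs of submodules are the fixed points of the unipotent group $1+(y)\subseteq C^\times$ on this bundle, so they form a connected set.
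\end{proof}

Let $X$ be a closed subsuperscheme of a projective superspace. We call $X$ a \textbf{smooth projective supervariety} of dimension $n|m$ if its completed local ring at every closed point is isomorphic to $\kk[[y_1,\dots,y_n]]\otimes\Lambda$. We do not assume that $X$ is split.

\begin{theorem}\label{PointsThm}
Let $X$ be a connected smooth projective supervariety. For all $p$ and $q$, the Hilbert superscheme of finite subsuperschemes of $X$ of length $p|q$ is connected.
\end{theorem}

\begin{proof}
We may assume that $p+q>0$. Let $X_0$ be the underlying variety, which is irreducible. Let $Y^{p|q}$ be the projective algebraic set of pairs $(x,Z)$, where $x\in X_0$ and $Z$ has length $p|q$ and support $x$. Every fiber of $Y^{p|q}\to X_0$ is a copy of the punctual Hilbert scheme. By Proposition \ref{PunctualProp}, $Y^{p|q}$ is connected. It therefore suffices to deform an arbitrary $Z$ to one supported at a single point.

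Write $Z=Z_1\sqcup Z_2$, where $Z_1$ has length $p'|q'$ and support $x$, and let $x'$ lie in the support of $Z_2$. Some irreducible component $Y'$ of $Y^{p'|q'}$ surjects onto $X_0$. By Proposition \ref{PunctualProp}, we can move $Z_1$ without changing its support and assume that $(x,Z_1)\in Y'$.

Join $(x,Z_1)$ to a point over $x'$ by an irreducible curve in $Y'$, and normalize this curve. Away from the finitely many points lying over the support of $Z_2$, taking the union with $Z_2$ defines a flat family of length $p|q$. Its flat limit at a point over $x'$ is supported within the support of $Z_2$. We conclude by induction on the number of points in the support.
\end{proof}

\subsection{The superline $\PP^{1|3}$}

For $n=1$ we have $\Omega=\NN\cup\{\infty\}$, with $Q_a=a$ for finite $a$ and $Q_\infty=t+1$. By Proposition \ref{TransferProp}, we may move one unit between two finite values of the same parity, provided that the result is a decoration. We call this a \textbf{transfer}. Observe that two integer vectors with the same sum, subject to the same coordinatewise upper and lower bounds, are related by unit moves within those bounds. We may also permute the $\theta_i$, because $\GL(V)$ is connected.

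\begin{proposition}\label{LineProp}
The scheme $H^P_{1|3}$ is connected for every $P$.
\end{proposition}

\begin{proof}
By Theorem \ref{PointsThm}, we may assume that $P$ is not constant. We may also assume that $P$ is not the polynomial of the zero ideal. Every decoration $\mathbf a$ with polynomial $P$ then has $a_\varnothing=\infty$ and $a_{[3]}<\infty$. Call subsets of size one and two vertices and edges. The coefficients of $t$ in $P$ determine the numbers of vertices and edges with infinite value.

Suppose first that all vertices have infinite value. Then $P$ determines $a_{[3]}$, the set of infinite edges up to permutation, and the sum of the finite edge values. These values are constrained only by the lower bound $a_{[3]}$, so transfers connect all the possibilities.

Now suppose that some vertex has finite value. By transfers to this vertex we arrange that $a_{[3]}=0$. We claim that we can also make the finite vertex values differ by at most one. Granting this, $P$ determines the vertex values and the set of infinite edges, up to a common permutation. (An infinite edge can occur only if there are two infinite vertices, and it then joins them.) It also determines the sum of the finite edge values. These are constrained only by $0\leq a_{\{i,j\}}\leq\min(a_{\{i\}},a_{\{j\}})$, so transfers finish the proof.

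To prove the claim, suppose that $\infty>a_{\{i\}}\geq a_{\{j\}}+2$. Let $N$ be the largest finite value of $\mathbf a$, and consider the ideals
$$J=\Span(\theta_A\mid a_A<\infty),\qquad J_\nu=\Span(\theta_A\mid a_A<\nu)\quad(1\leq\nu\leq N)$$
of $\Lambda$. Choose distinct points $z_1,\dots,z_N$ on the affine line with coordinate $x_1/x_2$. Given graded ideals $K_1,\dots,K_N\subseteq J$ of $\Lambda$, consider the local sections of $\A$ that take values in $J$ and whose value at $z_\nu$ lies in $K_\nu$ for each $\nu$. They form an ideal. If the $K_\nu$ are monomial, scaling the $z_\nu$ to $0$ deforms this ideal to $\I(\mathbf b)$, where
$$b_A=\#\{\nu\mid\theta_A\notin K_\nu\}\ \text{ if }\theta_A\in J,\qquad b_A=\infty\ \text{ otherwise}.$$
For $K_\nu=J_\nu$ we have $\mathbf b=\mathbf a$.

The group $\GL_2$ acting on $\Span(\theta_i,\theta_j)$ preserves $J$, because $J$ is monomial and contains $\theta_i$ and $\theta_j$. We may therefore apply the transposition $(i\ j)$ to the single ideal $J_\nu$ with $\nu=a_{\{i\}}$, without leaving the connected component. The resulting decoration has $b_{\{i\}}=a_{\{i\}}-1$, $b_{\{j\}}=a_{\{j\}}+1$ and $b_{[3]}=0$, and the third vertex keeps its value. The sum of the squares of the finite vertex values has decreased, which proves the claim.
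\end{proof}

\section{Disconnected Hilbert superschemes}\label{DisconnectedSection}

\subsection{Lines and quartics}

For a line $l\subset\PP^n$ with ideal sheaf $\I_l$, the ideal $\I_l\A$ defines a copy of $\PP^{1|m}$ in $\PP^{n|m}$.

\begin{proposition}\label{QuarticProp}
Let $n\geq2$ and $m\geq3$, and let $P$ be the super Hilbert polynomial of $\I_l\A$. Then $H^P_{n|m}$ is disconnected.
\end{proposition}

\begin{proof}
The ideals $\I_l\A$ form a closed irreducible subset $G$ of dimension $2n-2$, namely the injective image of the Grassmannian of lines. The tangent space to $H^P_{n|m}$ at $\I$ is the even part of $\Hom_\A(\I,\A/\I)$. For $\I=\I_l\A=\I_l\otimes_\O\A$, this is
$$\Hom_\O(\I_l,\ \A_0\otimes\O_l)=\bigoplus_k\Lambda^{2k}V\otimes H^0\big(l,\O_l(1-2k)\big)^{\oplus(n-1)}.$$
Only $k=0$ contributes, and the dimension is $2n-2$. Thus $H^P_{n|m}$ is smooth of dimension $2n-2$ along $G$, and $G$ is a connected component.

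It remains to find a point outside $G$. Suppose first that $m=3$. Then
$$P=\big((t+1)+3(t-1)\ \big|\ 3t+(t-2)\big)=(4t-2\mid4t-2).$$
Let $C\subset\PP^n$ be a smooth plane quartic, and let $D\subset C$ consist of four points. The ideal generated by $\I_C$, $\I_D\theta_2$, $\theta_3$ and $\theta_1\theta_2$ has quotient
$$\O_C\oplus\O_C(-1)\theta_1\oplus\O_D(-1)\theta_2.$$
Its polynomial is $(4t-2\mid(4t-6)+4)=P$, and its support is not a line.

For $m>3$, take the ideals generated by these two ideals on $\PP^{n|m}$. Both quotients are then tensored with the exterior algebra of $\O(-1)^{\oplus(m-3)}$. Their polynomials remain equal, and their supports are unchanged.
\end{proof}

\subsection{An invariant on the superline}

Let $n=1$ and $m\geq4$. We identify $\Lambda^{m-k}V$ with $\Lambda^kV^*$, so that multiplication by $v\in V$ becomes the contraction $\iota_v$, up to sign. For an ideal $\I$, write $\I^+$ for its part with the parity of $m$, and $\I^-$ for the other part.

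Fix a positive integer $N$ not divisible by $4$. Let $H(N)$ be the scheme $H^P_{1|m}$ whose polynomial is specified by
$$\chi(\I^-(t+m-1))=4(t+1)-N,\qquad\chi(\I^+(t+m-2))=4(t+1)-N+(t-1).$$

\begin{lemma}\label{SplittingLem}
Every $\I\in H(N)$ has the form
$$\I=\U(2-m)\oplus\W(1-m)\oplus\O(-m),$$
with $\U\subseteq\Lambda^2V^*\otimes\O$ and $\W\subseteq V^*\otimes\O$. Moreover, there is an integer $j=j(\I)$ with $0\leq j<N/4$ such that
$$\U\cong\W\cong\O(-j)^{\oplus3}\oplus\O(3j-N).$$
\end{lemma}

\begin{proof}
The ranks of $\I^+$ and $\I^-$ are $5$ and $4$. Order the $\theta_A$ first by degree and then lexicographically, and consider the least monomials of the nonzero elements of the generic fiber of $\I$. They span a monomial ideal with the same even and odd dimensions as that fiber. The complements $[m]\setminus A$ therefore form a simplicial complex with five faces of even size (including the empty face) and four of odd size.

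A face of size three would account, with its subsets, for four faces of each parity. The fifth even face would then contain a further vertex, which is impossible. So all faces have size at most two, and $\I$ lies in degrees at least $m-2$ in the $\theta_i$.

It follows that $\I^-=\W(1-m)$, where $\W\subseteq V^*\otimes\O$ has rank $4$ and degree $-N$. The nonzero ideal $\I$ meets the top summand of $\A$ in a subsheaf $\O(-m-e)$ with $e\geq0$. The quotient of $\I^+$ by this subsheaf is $\U(2-m)$, where $\U\subseteq\Lambda^2V^*\otimes\O$ has rank $4$ and degree $e-N$. Since $\I$ is an ideal, $\iota_v\U\subseteq\W$ for all $v\in V$.

Write $\U=\bigoplus\O(-u_i)$ and $\W=\bigoplus\O(-w_i)$, with $u_1\leq\dots\leq u_4$ and $0\leq w_1\leq\dots\leq w_4$. Let $\U_c$ and $\W_c$ be the sums of the summands with $u_i\leq c$ and $w_i\leq c$, respectively. For degree reasons, $\iota_v\U_c\subseteq\W_c$. A $2$-form whose contractions all lie in a subspace $E$ belongs to $\Lambda^2E$. Hence
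\begin{equation}\label{WedgeEq}
\U_c\subseteq\Lambda^2\W_c\ \text{ at the generic point, and so }\ \rk\U_c\leq\binom{\rk\W_c}{2}.
\end{equation}
This gives $u_1\geq w_2$, $u_3\geq u_2\geq w_3$ and $u_4\geq w_4$. Therefore
$$N-e=\sum_iu_i\geq w_2+2w_3+w_4\geq\sum_iw_i=N.$$
Equality holds throughout. Thus $e=0$, $w_1=w_2=w_3$, and $u_i=w_i$ for all $i$. We put $j=w_1$. Then $4j\leq N$, and the inequality is strict because $4\nmid N$.
\end{proof}

Splitting types can usually jump in families. We show that this one cannot, by proving that $j$ is semicontinuous in both directions. A pair of opposite semicontinuity conditions is also the means of separating components in \cite{CidRuiz}.

\begin{proposition}\label{InvariantProp}
The function $j$ is locally constant on $H(N)$.
\end{proposition}

\begin{proof}
The set $\{j\leq c\}$ is closed, since it is defined by $H^0(\I^-(c+m-1))\neq0$. It suffices to prove that $\{j\geq c\}$ is closed as well.

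By Lemma \ref{SplittingLem}, the sheaves $\I^+(N+m-2)$ and $\I^-(N+m-1)=\W(N)$ have no higher cohomology. Their spaces of sections therefore form vector bundles on $H(N)$. For a hyperplane $V'\subset V$, consider the multiplication map
$$V'\otimes H^0(\I^+(N+m-2))\longrightarrow H^0(\W(N)).$$
Let $\rho(\I)$ be its minimal rank as $V'$ varies. The space of hyperplanes is projective, so the sets $\{\rho\leq c\}$ are closed. We will show that
$$\rho(\I)=3(N-j(\I)+1),$$
which finishes the proof.

Put $j=j(\I)$, and consider the subbundles $\U_j\cong\W_j\cong\O(-j)^{\oplus3}$ from the previous proof. Each $\iota_v$ induces a map $\U/\U_j\to\W/\W_j$ between isomorphic line bundles. This map is a scalar depending linearly on $v$, so it vanishes on some hyperplane $V'$. The top summand $\O(-m)$ of $\I$ is annihilated by $V$. For this $V'$, the image of multiplication therefore lies in $H^0(\W_j(N))$, and $\rho(\I)\leq3(N-j+1)$.

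Conversely, let $V'$ be any hyperplane, and let $E$ be the generic fiber of $\W_j$. By \eqref{WedgeEq}, the generic fiber of $\U_j$ is all of $\Lambda^2E$. The image of $V'$ spans a subspace of dimension at least two in $E^*$. As $\dim E=3$, contracting $\Lambda^2E$ with two independent vectors gives two distinct planes, which span $E$. Hence $V'\otimes\U_j\to\W_j$ is generically surjective. Both sides are direct sums of copies of $\O(-j)$, so this map is a constant matrix of rank three. The image of multiplication thus contains $H^0(\W_j(N))$, and $\rho(\I)\geq3(N-j+1)$.
\end{proof}

\begin{example}
Let $m=4$. For $0\leq j<N/4$, the ideal
$$\big(x_1^j\theta_1\theta_4,\ x_1^j\theta_2\theta_4,\ x_1^j\theta_3\theta_4,\ x_1^{N-3j}\theta_2\theta_3,\ \theta_1\theta_2\theta_3\theta_4\big)$$
lies in $H(N)$ and has invariant $j$. So the Hilbert superscheme of $\PP^{1|4}$ with polynomial $(3t+N-1\mid4t+N)$ has at least $\lfloor N/4\rfloor+1$ connected components. In particular, it is disconnected for the polynomial $(3t+4\mid4t+5)$.
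\end{example}

\subsection{Arbitrarily many components}

We carry the invariant to higher dimensions by restricting to a general line.

\begin{lemma}\label{RestrictionLem}
Let $n\geq2$, and let $P'$ be obtained from $P$ by applying the difference operator $F(t)\mapsto F(t)-F(t-1)$ a total of $n-1$ times. Let $f$ be a locally constant function on $H^{P'}_{1|m}$. Evaluating $f$ on the restriction of $\A/\I$ to a general line defines a locally constant function of $\I\in H^P_{n|m}$.
\end{lemma}

\begin{proof}
Give $H^P_{n|m}$ its reduced structure. Let $Y\subseteq H^P_{n|m}\times\GL_{n+1}$ be the set of pairs $(\I,g)$ such that each of the forms $gx_3,\dots,gx_{n+1}$ is a nonzerodivisor on the quotient of $\A/\I$ by the preceding ones.

The quotient of a sheaf with Hilbert polynomial $F$ by a linear form has Hilbert polynomial at least $F(t)-F(t-1)$, with equality exactly when the form is a nonzerodivisor. We apply this to each form in turn. By semicontinuity $Y$ is open, and the successive quotients are flat over $Y$ because their Hilbert polynomials are constant. Using $gx_1$ and $gx_2$ as coordinates on the line, we obtain a morphism $Y\to H^{P'}_{1|m}$.

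The fibers of $Y\to H^P_{n|m}$ are nonempty open subsets of $\GL_{n+1}$, so the pullback of $f$ is constant on each of them. Since this projection is open, the induced function on $H^P_{n|m}$ is locally constant.
\end{proof}

\begin{theorem}\label{ManyThm}
Let $n\geq1$ and $m\geq4$. For every $r\geq 1$, there is a polynomial $P$ such that $H^P_{n|m}$ has more than $r$ connected components.
\end{theorem}

\begin{proof}
Put
$$Q=Q_{e_1}+4\sum_{i=1}^rQ_{ie_1},\qquad N=1+4\sum_{i=1}^ri.$$
Let $0\leq j\leq r$. By Proposition \ref{ChainProp}(a), there is $c(j)\in\NN^n$ with $Q_{c(j)}=Q-3Q_{je_1}$. Its first entry is $N-3j>j$, so $L(c(j))\subseteq(x_1^j)$. Set $\eta=\theta_5\cdots\theta_m$, with $\eta=1$ if $m=4$. Let $\I^{(j)}$ be the ideal generated by
$$x_1^j\theta_1\theta_4\eta,\quad x_1^j\theta_2\theta_4\eta,\quad x_1^j\theta_3\theta_4\eta,\quad L(c(j))\,\theta_2\theta_3\eta,\quad\theta_1\theta_2\theta_3\theta_4\eta.$$
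This is the ideal of a decoration. In each of the sizes $m-2$ and $m-1$, three subsets have value $je_1$ and one has value $c(j)$. The set $[m]$ has value $0$, and all other subsets have value $\infty$. Since $3Q_{je_1}+Q_{c(j)}=Q$, formula \eqref{PolyEq} shows that the polynomial $P$ of $\I^{(j)}$ is independent of $j$.

By Lemma \ref{BasicLem}(d), the restriction of $\I^{(j)}$ to a general line (or $\I^{(j)}$ itself, if $n=1$) lies in $H(N)$ and has invariant $j$. By Proposition \ref{InvariantProp} and Lemma \ref{RestrictionLem}, the ideals $\I^{(0)},\dots,\I^{(r)}$ lie in distinct connected components.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{MainThm}
Let $n,m\geq0$. The following are equivalent:
\begin{enumerate}
\item The Hilbert superscheme of $\PP^{n|m}$ is connected for every super Hilbert polynomial.
\item We have $m\leq2$, or $n=0$, or $(n,m)=(1,3)$.
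\end{enumerate}
\end{theorem}

\begin{proof}
If $n=0$, every closed subsuperscheme is finite, and (a) follows from Theorem \ref{PointsThm}. The other cases of (b) are covered by Theorem \ref{TwoThm} and Proposition \ref{LineProp}.

If (b) fails, then either $n\geq2$ and $m=3$, or $n\geq1$ and $m\geq4$. In these cases (a) fails by Proposition \ref{QuarticProp} and Theorem \ref{ManyThm}, respectively.
\end{proof}

\begin{remark}
For $m=3$ and a fixed $n\geq2$, we have not determined whether the number of connected components is bounded as $P$ varies.
\end{remark}

\end{document}
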